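\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newtheorem{ques}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Fl}{\mathcal F}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Syzygies of lattice polytopes with long edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $d$-dimensional lattice polytope $P$, let $\ell(P)$ be the least lattice length of an edge. Gubeladze (2012) proved that $P$ is normal once $\ell(P)$ exceeds a bound depending only on $d$. Hering, Schenck and Smith (2006) proved that the dilate $cP$ has the syzygy property $N_p$ once $c\ge d-1+p$. We show that long edges alone imply $N_p$, with the same additive dependence on $p$: over any field, it suffices that $\ell(P)\ge p+2d(d+1)$. Thus a line bundle on a projective toric variety, with arbitrary singularities, satisfies $N_p$ if it has at least this degree on every invariant curve. For simplices and zonotopes we reduce the bound to $p+4(d+1)$, which for simplices is optimal up to an absolute factor.
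\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^d$ be a lattice polytope of dimension $d\ge1$, and let $\kk$ be a field. The Ehrhart ring $R$ of $P$ is the graded semigroup algebra whose part of degree $j$ has basis $jP\cap\Z^d$. It is a module over the polynomial ring $T$ with one variable for each lattice point of $P$, and we write
\[
\beta_{i,j}(P)=\dim_\kk \Tor_i^T(R,\kk)_j .
\]
The polytope has \emph{property $N_p$} of Green and Lazarsfeld if $\beta_{i,j}(P)=0$ whenever $0\le i\le p$ and $j\ge i+2$. Property $N_0$ says that $P$ is normal: every lattice point of $jP$ is a sum of $j$ lattice points of $P$. Property $N_1$ adds that the toric ideal is generated by quadrics, and $N_p$ adds that the next $p-1$ steps of its resolution are linear. If $(X,\mathcal L)$ is the polarized toric variety of $P$, then $R$ is the section ring of $\mathcal L$, and the lattice lengths of the edges of $P$ are the degrees of $\mathcal L$ on the invariant curves. We denote the least of them by $\ell(P)$.

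Each further linear step in a resolution is expected to cost one unit of positivity. Green \cite{Gr} proved that $\mathcal O(c)$ on projective space satisfies $N_c$. Mukai's conjecture asks for $N_p$ for $K_X+(d+2+p)H$, where $X$ is smooth and $H$ is ample, and Ein and Lazarsfeld \cite{EL} proved this for very ample $H$. For lattice polytopes, $cP$ is normal if $c\ge d-1$ \cite{EW,BGT}, and Hering, Schenck and Smith \cite{HSS} showed that it satisfies $N_p$ if $c\ge d-1+p$.

The last results need the polytope to be a multiple, and long edges do not provide this. For example, take $d\ge3$ and distinct large primes $q_1,\dots,q_d$, and put $m_i=\prod_{j\ne i}q_j$. All edges of $\conv\{0,m_1e_1,\dots,m_de_d\}$ are long, but this simplex is not a proper multiple of a lattice polytope. Whether long edges suffice for normality was asked at Oberwolfach in 2007 \cite[p.~2310]{MFO}. Extending that question to syzygies, along the lines of Mukai's conjecture, gives the following problem.

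\begin{prob}\label{prob}
Is there a number $c(d)$ such that, for every $p\ge0$, every $d$-dimensional lattice polytope with $\ell(P)\ge p+c(d)$ satisfies $N_p$?
\end{prob}

For $p=0$, Gubeladze \cite{Gu} obtained the bound $4d(d+1)$, and Haase and Hofmann \cite{HH} lowered it to $2d(d+1)$. Song and Zhu, also motivated by Mukai's conjecture, proposed the value $d-1$ for this case \cite{SWZ}. Polygons are covered by a theorem of Schenck \cite{Sc}. The analogous problem for jets was solved by Gonz\'alez and Zhu \cite{GZ}. For $d\ge3$ and $p\ge2$, we know of no earlier result that deduces $N_p$ from a lower bound on $\ell(P)$ in terms of $d$ and $p$, however large.

We answer Problem~\ref{prob} in the affirmative.

\begin{thm}\label{thm:main}
Let $P$ be a $d$-dimensional lattice polytope with $\ell(P)\ge 2d(d+1)$. Then, over every field,
\[
\beta_{i,j}(P)=0\qquad\text{whenever}\qquad (j-i-1)\,\ell(P)\ \ge\ i+2d(d+1).
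\]
In particular, $P$ satisfies $N_p$ if $\ell(P)\ge p+2d(d+1)$.
\end{thm}

A line bundle of positive degree on all invariant curves is ample, so the theorem has the following geometric form.

\begin{cor}
A line bundle on a $d$-dimensional normal projective toric variety satisfies $N_p$ if its degree on every invariant curve is at least $p+2d(d+1)$. This applies to any tensor product of at least $p+2d(d+1)$ ample line bundles.
\end{cor}

The content of Theorem~\ref{thm:main} is its dependence on $p$; at $p=0$ it returns the bound of \cite{HH}. Linear growth in $p$ is necessary, and the coefficient $1$ is that of Green's theorem. We do not determine the best value of $c(d)$.

Part of our argument resembles the proof of Lemma~2 in the paper of Fradelizi, L\'angi and Zvavitch \cite{FLZ} on volumes of Minkowski averages. They cut a Minkowski sum into the cells of the lattice spanned by a star of independent segments. Each cell is compared only with its neighbours, into which one more copy of the star carries it, and the comparisons are combined by weights with row sums one and controlled column sums. We work with the stars of primitive edge vectors of $P$. Their cells round real points of the cone over $P$ to lattice points of $P$, and weights of the same kind show that there is room for the cells. Passing to a neighbouring cell costs one unit of height, which is the source of the coefficient $1$.

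Two further steps are needed. Stars of different faces and vertices span different lattices, and we have to connect the roundings they produce. We must also show that, in the Koszul complex, only neighbouring pairs need to be cheap. The use of non-lattice points and of parallelepipeds spanned by edges goes back to \cite{Gu}. The homological induction is modelled on nerve arguments for matching complexes \cite{BLVZ}; compare also the bounds for Veronese rings in \cite{BCR}.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:linear} gives a bound linear in $d+p$ for simplices and zonotopes (Theorem~\ref{thm:linear}). Lower bounds and an open question are discussed in Section~\ref{sec:remarks}.

\section{Problem~\ref{prob} for arbitrary polytopes: the proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof rests on four lemmas, for which we first fix notation. Put $L=\ell(P)$. The last coordinate of a point $y\in\R^{d+1}$ is its \emph{height} $h(y)$. Let
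\[
Q=\left(\tfrac1L P\right)\times\{1\},\qquad C=\R_{\ge0}\,Q,\qquad A=(P\cap\Z^d)\times\{L\}.
\]
Thus $A$ is the set of integer points of $C$ of height $L$. We write $x\le y$ if $y-x\in C$. All faces are nonempty, and $Q$ is a face of itself. For a face $F$ of $Q$, the cone $C_F=\R_{\ge0}F$ is a face of $C$, so $0\le x\le y\in C_F$ implies $x\in C_F$.

A \emph{step} of $F$ is a segment $[w,w+u]$, where $w$ is a vertex of $F$ and the \emph{direction} $u\in\Z^d\times\{0\}$ is the primitive vector along an edge of $F$ leaving $w$. By the choice of $L$, the step is contained in that edge. Let $\Lambda_F$ be the group generated by the directions of all steps of $F$, and set
\[
X_F=Lw+\Lambda_F\subset\Z^{d+1}.
\]
This set does not depend on the vertex $w$, because the graph of $F$ is connected and $LF$ is a lattice polytope. In particular, $X_G\subseteq X_F$ if $G\subseteq F$.

For a list $B$ of $N$ steps of $F$, repetitions allowed, let $\Pi(B)\subset C_F$ be their Minkowski sum; the empty sum is $\{0\}$. For $y\in C$, define the convex set
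\[
D_F(B,y)=\{\xi\in C_F:\ h(\xi)=L+N,\ \ \xi\le y,\ \ \xi-\Pi(B)\subset C\}.
\]
If it is nonempty, we say that $y$ \emph{has room for} $B$. Writing $BB'$ for the concatenation of two lists, we have
\begin{equation}\label{eq:restrict}
\xi\in D_F(BB',y),\quad \pi'\in\Pi(B')\quad\Longrightarrow\quad \xi-\pi'\in D_F(B,y).
\end{equation}
Indeed, $\xi-\pi'-\Pi(B)\subset C$, and hence $0\le\xi-\pi'\le\xi$.

\begin{defn}
A \emph{frame} of $F$ is a list $B$ of $\dim F$ steps of $F$ with linearly independent directions. A point $x\in X_F$ is \emph{attached} to $B$ at $y$ if its \emph{cell} $x+\Pi(B)$ meets $D_F(B,y)$.

Two points $x,x'\in A$ are \emph{adjacent under $y$} if $x,x'\le U\le y$ for some $U$ of height $L+1$. They are \emph{linked under $y$} if they are equal, or are joined by a finite sequence in $A$ whose consecutive members are adjacent under $y$.
\end{defn}

An attached point has the form $x=\xi-\pi$ with $\xi\in D_F(B,y)$ and $\pi\in\Pi(B)$. It therefore satisfies $0\le x\le y$, and belongs to $A$.

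\begin{lem}\label{lem:cells}
Let $y\in C$, and let $B$ be a frame of an $n$-dimensional face $F$.
\begin{enumerate}
\item[(a)] Suppose that $y$ has room for $B$, and for every list obtained by appending one step of $F$ to $B$. Then some point is attached to $B$ at $y$, and any two such points are linked under $y$.
\item[(b)] If $B'$ is another frame of $F$ and $y$ has room for $BB'$, then some point is attached at $y$ to both $B$ and $B'$.
\item[(c)] Suppose that $B$ consists of a frame $B'$ of a $k$-dimensional face $G\subset F$, followed by steps $[w_j,w_j+u_j]$, $k<j\le n$. Suppose that some $\xi\in C_G$ of height $L+k$ satisfies
\[
\xi-\Pi(B')-\sum_{j>k}w_j\subset C\qquad\text{and}\qquad \xi+\sum_{j>k}(w_j+u_j)\le y .
\]
Then some point is attached at $y$ to both $B$ and $B'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the steps of $B$ be $[w_j,w_j+u_j]$, $1\le j\le n$, and let $\Lambda$ be the group generated by the $u_j$. Write $\Pi=\Pi(B)$ and $D=D_F(B,y)$. As $x$ runs through a coset of $\Lambda$ in $X_F$, the cells $x+\Pi$ tile the affine hull of $(L+n)F$, and this tiling is affinely equivalent to the tiling of $\R^n$ by integer unit cubes. Since $D\subseteq(L+n)F$, every point of $D$ lies in a cell from each coset.

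(a) It remains to prove the linking. Fix a coset, and let
\[
\xi=x+\sum_{j=1}^n(w_j+\theta_ju_j)\in D,\qquad 0\le\theta_j\le1,
\]
with $x$ in this coset. The other cells of the tiling that contain $\xi$ are reached by switching coefficients $\theta_j\in\{0,1\}$ between $0$ and $1$, one at a time. If $\theta_j=1$, the switch replaces $x$ by $x'=x+u_j$. The point
\[
U=x+(w_j+u_j)=x'+w_j
\]
has height $L+1$ and satisfies $x,x'\le U\le\xi\le y$. So the points of the coset whose cells contain a given $\xi\in D$ are all linked. As $D$ is connected and is covered by finitely many closed cells, all attached points of the coset are linked.

Now take any step $[w,w+u]$ of $F$, and a point $\zeta$ showing that $y$ has room for $B$ with this step appended. By \eqref{eq:restrict}, both $\zeta-w$ and $\zeta-w-u$ lie in $D$. In any prescribed coset, choose $x$ with $\zeta-w-u\in x+\Pi$. Then $x$ and $x+u$ are both attached. They are adjacent under $y$, since
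\[
x+(w+u)=(x+u)+w\le\zeta\le y.
\]
The directions $u$ generate $\Lambda_F$, so this links all the cosets.

(b) Take $\zeta\in D_F(BB',y)$ and $\pi'\in\Pi(B')$. By \eqref{eq:restrict}, $\zeta-\pi'\in D$, so $\zeta-\pi'=x+\pi$ for some $x\in X_F$ and $\pi\in\Pi$. Again by \eqref{eq:restrict}, $x+\pi'=\zeta-\pi\in D_F(B',y)$. Hence $x$ is attached to both frames.

(c) The assumptions give $\xi\in D_G(B',y)$. Choose $x\in X_G\subseteq X_F$ with $\xi\in x+\Pi(B')$. The point $\zeta=\xi+\sum_{j>k}(w_j+u_j)$ lies in $(x+\Pi)\cap C_F$, has height $L+n$, and satisfies $\zeta\le y$. Moreover,
\[
\zeta-\Pi=\Bigl(\xi-\Pi(B')-\sum_{j>k}w_j\Bigr)+\sum_{j>k}[w_j,w_j+u_j]\subset C .
\]
Thus $\zeta\in D$, and $x$ is attached to both frames.
\end{proof}

To find room for frames we use a barycentric subdivision. Fix a number $a\ge2$ and, for every face $F$ of $Q$, a point $t_F$ in the relative interior of $C_F$ such that
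\begin{equation}\label{eq:t}
h(t_F)=a\qquad\text{and}\qquad w\le t_F\ \text{ for all } w\in F .
\end{equation}
This is always possible with $a=d+1$. Indeed, by the theorem of Minkowski and Radon \cite[\S7]{BF}, a convex body $F$ of dimension $n\ge1$ with centroid $g$ satisfies $-(F-g)\subseteq n(F-g)$. Hence $(n+1)g-w\in nF$ for $w\in F$, and we may take $t_F=(d+1)g$. The same choice works for vertices.

A \emph{flag} $\Fl$ is a chain of faces $F_0\subset\dots\subset F_d=Q$ with $\dim F_j=j$. The cones spanned by $t_{F_0},\dots,t_{F_d}$ form a simplicial subdivision of $C$. So every $y\in C$ can be written as
\[
y=\sum_{j=0}^d\lambda_jt_{F_j},\qquad\lambda_j\ge0,
\]
for some flag, which is then said to \emph{carry} $y$. The numbers $\lambda_j$, and the faces $F_j$ with $\lambda_j>0$, depend only on $y$. Put $y_n=\sum_{j\le n}\lambda_jt_{F_j}$. A nonempty set $S\subseteq Q$ may be given \emph{level} $j$ if $S\subseteq F_i$ for every $i\ge j$ with $\lambda_i>0$.

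\begin{lem}\label{lem:weights}
Let $0\le k\le n\le d$, and let $S_1,\dots,S_N$ be sets that have been given levels in $\{k,\dots,n\}$. Suppose that, for $k\le j\le n$, at most $\lambda_j+\dots+\lambda_n$ of them have level at least $j$. Then there is $\tau\in C$ with
\[
h(\tau)=Na,\qquad \tau\le\sum_{j=k}^n\lambda_jt_{F_j},\qquad \tau-(S_1+\dots+S_N)\subset C .
\]
\end{lem}

\begin{proof}
Number the sets so that their levels do not increase. For $1\le r\le N$ and $k\le i\le n$, let $\alpha_{ri}$ be the length of
\[
[r-1,r]\cap[\lambda_{i+1}+\dots+\lambda_n,\ \lambda_i+\dots+\lambda_n].
\]
Then $\sum_r\alpha_{ri}\le\lambda_i$. If $S_r$ has level $j$, the hypothesis gives $r\le\lambda_j+\dots+\lambda_n$. Therefore $\sum_i\alpha_{ri}=1$, and $\alpha_{ri}>0$ only if $i\ge j$ and $\lambda_i>0$. By \eqref{eq:t}, the convex combination $\tau_r=\sum_i\alpha_{ri}t_{F_i}$ satisfies $\tau_r-S_r\subset C$. Take $\tau=\sum_r\tau_r$.
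\end{proof}

\begin{defn}
Let $s\ge0$ and $Y=\{y\in C:h(y)=L+s\}$. A \emph{rounding system of slack $s$} is a finite family of pairs $(W,x)$, with $W\subseteq Y$ a polytope and $x\in A$, such that:
\begin{enumerate}
\item the polytopes $W$ cover $Y$;
\item $x\le y$ for every pair $(W,x)$ and every $y\in W$;
\item for any two pairs $(W,x)$, $(W',x')$ and every $y\in W\cap W'$, the points $x$ and $x'$ are linked under $y$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:system}
If $L\ge2da$, then there is a rounding system of slack $2da$.
\end{lem}

\begin{proof}
Let $y\in Y$, so that $\lambda_0+\dots+\lambda_d=L/a+2d$. Call $n\in\{0,\dots,d\}$ \emph{dominant} for $y$ if it maximizes $\lambda_0+\dots+\lambda_n-2n$. Comparing a dominant $n$ with $d$ and with $j-1$ gives
\begin{equation}\label{eq:dom}
\lambda_0+\dots+\lambda_n\ge \frac La+2n,\qquad
\lambda_j+\dots+\lambda_n\ge2(n-j+1)\quad(1\le j\le n).
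\end{equation}
In particular $\lambda_n>0$, so $F_n$ is the same in all flags that carry $y$.

\smallskip
\emph{Claim.} Let $n$ be dominant, $N\le 2d$ and $0\le b\le2n$. Let $S_1,\dots,S_N$ have levels in $\{0,\dots,n\}$, with at most $2(n-j+1)$ of them of level at least $j$, for $1\le j\le n$. Then some $\xi\in C_{F_n}$ satisfies
\[
h(\xi)=L+b,\qquad\xi\le y_n,\qquad\xi-(S_1+\dots+S_N)\subset C.
\]

Indeed, $N\le L/a$, so by \eqref{eq:dom} we may apply Lemma~\ref{lem:weights} with $k=0$. It gives a point $\tau\le y_n$ with
\[
h(\tau)=Na\le L+b\le L+2an\le h(y_n).
\]
A point $\xi$ of height $L+b$ on the segment $[\tau,y_n]$ satisfies $\tau\le\xi\le y_n$, which proves the Claim.
\smallskip

For each flag $\Fl$, with $F_0=\{v\}$, fix a star of steps $[v,v+u_j]$, $1\le j\le d$, such that the $j$th lies on an edge of $F_j$ not contained in $F_{j-1}$. The first $n$ of them form a frame $B_n(\Fl)$ of $F_n$. If $\Fl$ carries $y$, we give level $j$ to its $j$th step and level $0$ to $\{v\}$. Any step of $F_n$ may be given level $n$.

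Let $n$ be dominant for $y$, and let $\Fl$ and $\Fl'$ carry $y$. The Claim, with $b=N$, shows that $y$ has room for each of the following lists:
\begin{itemize}
\item $B_n(\Fl)$;
\item $B_n(\Fl)$ with any one step of $F_n$ appended (such a step exists only if $n\ge1$);
\item $B_n(\Fl)B_n(\Fl')$.
\end{itemize}
By Lemma~\ref{lem:cells}(a) and (b), the points attached to $B_n(\Fl)$ at $y$ form a nonempty set, they are all linked under $y$, and one of them is also attached to $B_n(\Fl')$.

Next let $k<n$ both be dominant. Apply the Claim to the index $k$, with $b=k$, to the steps of $B_k(\Fl)$ together with $n-k$ copies of $\{v\}$. We obtain $\xi\in C_{F_k}$ of height $L+k$ with
\[
\xi\le y_k\qquad\text{and}\qquad\xi-\Pi(B_k(\Fl))-(n-k)v\subset C .
\]
By \eqref{eq:dom}, Lemma~\ref{lem:weights} also applies to the singletons $\{v+u_j\}$ of levels $j=k+1,\dots,n$. It gives
\[
\sum_{j=k+1}^n(v+u_j)\le y_n-y_k.
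\]
So the hypotheses of Lemma~\ref{lem:cells}(c) hold, and some point is attached at $y$ to both $B_k(\Fl)$ and $B_n(\Fl)$. Together, the last two paragraphs show that all points attached at $y$ to any frame $B_n(\Fl)$, with $\Fl$ carrying $y$ and $n$ dominant, are linked under $y$.

Finally, for a flag $\Fl$, an index $n$ and a point $x\in X_{F_n}\cap A$, let $W(\Fl,n,x)$ be the set of $y\in Y$ such that $\Fl$ carries $y$, $n$ is dominant for $y$, and $x$ is attached to $B_n(\Fl)$ at $y$. The $\lambda_j$ are linear on the cone of $\Fl$. Hence this set is the projection of a bounded set of pairs $(y,\xi)$ defined by finitely many non-strict linear inequalities, and it is a polytope. The pairs $(W(\Fl,n,x),x)$ form the required system.
\end{proof}

We now pass to homology. Consider the exterior algebra over $\kk$ on generators $e_x$, $x\in A$, with the differential determined by $\partial1=0$ and
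\begin{equation}\label{eq:leibniz}
\partial(e_x\wedge c)=c-e_x\wedge\partial c .
\end{equation}
For $y\in C$, let $K_b(y)$ be the span of the products $e_{x_1}\wedge\dots\wedge e_{x_b}$ with $x_1+\dots+x_b\le y$. These spaces form a subcomplex $K(y)$, whose homology we denote by $H_b(y)$. Note that $K(y')\subseteq K(y)$ if $y'\le y$, and that $e_x\wedge K(y')\subseteq K(y)$ if $y'+x\le y$.

\begin{lem}\label{lem:homology}
Suppose that there is a rounding system of slack $s\le L$. Then $H_i(y)=0$ for all $i\ge0$ and $y\in C$ with
\[
h(y)\ge f(i):=(i+1)L+i+s .
\]
\end{lem}

\begin{proof}
We use induction on $i$. If $h(y)\ge L+s$, then a scalar multiple $\eta\le y$ of $y$ lies in $Y$. So some $x\in A$ satisfies $x\le y$, and $1=\partial e_x$ is a boundary. This settles $i=0$.

Let $i\ge1$ and $h(y)\ge f(i)$, and let $c\in K_i(y)$ be a cycle.

\smallskip
\emph{Step 1: spreading $c$ over a triangulation.} For $S\subseteq A$, put
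\[
Y_S=\Bigl\{\eta\in Y:\ \eta+\sum_{x\in S}x\le y\Bigr\}.
\]
If $|S|\le i$ and $\sum_{x\in S}x\le y$, this convex polytope is nonempty, because it contains a scalar multiple of $y-\sum_{x\in S}x$.

Triangulate $Y_\emptyset$ so that all the sets $Y_S$, and all the sets $W\cap Y_\emptyset$ coming from the rounding system, are subcomplexes. Orient the simplices, and let $\eta_\sigma$ be the barycentre of the simplex $\sigma$. Then $\sigma\subseteq Y_S$ if and only if $\eta_\sigma\in Y_S$. It follows that $K(y-\eta_\sigma)\subseteq K(y-\eta_{\sigma'})$ for every face $\sigma'$ of $\sigma$. Thus the spaces
\[
E_{r,b}=\bigoplus_{\dim\sigma=r}K_b(y-\eta_\sigma)
\]
carry two commuting differentials: $\partial$, and the simplicial boundary $\delta\colon E_{r,b}\to E_{r-1,b}$. For $b\le i$, the row
\[
\cdots\longrightarrow E_{1,b}\longrightarrow E_{0,b}\longrightarrow K_b(y)\longrightarrow0,
\]
in which the map to $K_b(y)$ adds the components, is exact. Indeed, it is the direct sum, over the basis of $K_b(y)$, of the augmented chain complexes of the nonempty convex sets $Y_S$. Also, since $s\le L$,
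\[
h(y-\eta_\sigma)\ge iL+i\ge f(b)\qquad(0\le b\le i-2).
\]
So, by induction, the columns are exact in degrees $b\le i-2$.

Exactness of the rows gives, one after another, elements $c_r\in E_{r,i-r}$ for $0\le r\le i$, such that the components of $c_0$ add up to $c$ and $\delta c_r=\partial c_{r-1}$ for $r\ge1$. Trivially $\partial c_i=0$. If $r\ge2$ and $\partial c_r=0$, write $c_r=\partial g$ and replace $c_{r-1}$ by $c_{r-1}-\delta g$. This leaves $\delta c_{r-1}$ unchanged and makes $\partial c_{r-1}=0$. After doing so for $r=i,\dots,2$, we have
\[
\partial c_0=\delta c_1\qquad\text{and}\qquad\partial c_1=0.
\]

Write $b_\nu\in K_i(y-\nu)$ for the component of $c_0$ at a vertex $\nu$, and $z_\varepsilon\in K_{i-1}(y-\eta_\varepsilon)$ for the component of $c_1$ at an edge $\varepsilon$. With $[\varepsilon:\nu]$ denoting the incidence numbers, we have obtained
\begin{equation}\label{eq:spread}
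c=\sum_\nu b_\nu,\qquad\partial b_\nu=\sum_{\varepsilon\ni\nu}[\varepsilon:\nu]\,z_\varepsilon,\qquad\partial z_\varepsilon=0 .
\end{equation}

\emph{Step 2: telescoping along adjacent points.} For each simplex $\sigma$, choose a pair $(W_\sigma,x_\sigma)$ of the rounding system with $\eta_\sigma\in W_\sigma$. Then $\sigma\subseteq W_\sigma$. For a vertex $\nu$ we have $x_\nu\le\nu$, so $e_{x_\nu}\wedge b_\nu\in K_{i+1}(y)$. By \eqref{eq:leibniz} and \eqref{eq:spread}, $c$ is homologous in $K(y)$ to
\[
\sum_\nu e_{x_\nu}\wedge\partial b_\nu=\sum_\varepsilon\sum_{\nu\in\varepsilon}[\varepsilon:\nu]\,(e_{x_\nu}-e_{x_\varepsilon})\wedge z_\varepsilon .
\]
Here we used that the two incidence numbers of an edge add up to zero.

If $\nu$ is an endpoint of $\varepsilon$, then $\nu\in W_\nu\cap W_\varepsilon$, so $x_\nu$ and $x_\varepsilon$ are linked under $\nu$. It therefore suffices to show that $(e_x-e_{x'})\wedge z_\varepsilon$ is a boundary in $K(y)$ whenever $x,x'\le U\le\nu$ and $h(U)=L+1$. In this situation $z_\varepsilon$ is a cycle of $K(y-\nu)\subseteq K(y-U)$, and
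\[
h(y-U)\ge f(i)-L-1=f(i-1).
\]
By induction, $z_\varepsilon=\partial g$ with $g\in K_i(y-U)$. Then $(e_{x'}-e_x)\wedge g$ belongs to $K_{i+1}(y)$, and by \eqref{eq:leibniz} its boundary is $(e_x-e_{x'})\wedge z_\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups $\Tor^T_i(R,\kk)$ are the homology of the Koszul complex of $R$ on the variables of $T$. Its part of degree $j$ is a direct sum over the multidegrees $z\in jP\cap\Z^d$. In homological degree $b\le j$, the summand for $z$ has one basis vector for each set of $b$ lattice points of $P$ whose sum lies in $z-(j-b)P$. So this summand is $K(y)$ with $y=(z,jL)$. By Lemma~\ref{lem:homology}, a rounding system of slack $s\le L$ therefore gives
\begin{equation}\label{eq:betti}
\beta_{i,j}(P)=0\qquad\text{whenever}\qquad(j-i-1)L\ge i+s .
\end{equation}
Lemma~\ref{lem:system}, with $a=d+1$, provides such a system for $s=2d(d+1)$. If $L\ge p+s$, then \eqref{eq:betti} covers all $i\le p$ and $j\ge i+2$, which is property $N_p$.
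\end{proof}

\section{Problem~\ref{prob} for simplices and zonotopes}\label{sec:linear}

The quadratic term in Theorem~\ref{thm:main} arises because each step is paid for by a point of height $d+1$. Centrally symmetric faces allow a smaller height. In a simplex, we can instead spread the steps evenly over the vertices by using paths in place of stars. We keep the notation of Section~\ref{sec:proof}.

\begin{lem}\label{lem:simplex}
If $P$ is a simplex and $L\ge4(d+1)$, then there is a rounding system of slack $4(d+1)$.
\end{lem}

\begin{proof}
Write $y\in Y$ as $\sum_v\mu_vv$, the sum being over the vertices of $Q$. Call a face $F$ \emph{admissible} for $y$ if $\mu_v\ge4$ for $v\in F$ and $\mu_v\le4$ for $v\notin F$. Such a face exists, since $h(y)\ge4(d+1)$. For an admissible face $F$ of dimension $n$, the point $y_F=\sum_{v\in F}\mu_vv$ satisfies
\begin{equation}\label{eq:mass}
h(y_F)\ge L+4(d+1)-4(d-n)=L+4(n+1).
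\end{equation}
An ordering $v_0,\dots,v_n$ of the vertices of $F$ defines a \emph{path frame}, whose $j$th step leaves $v_{j-1}$ towards $v_j$.

Consider a list $B$ of $N\le2n$ steps of $F$ such that each vertex is an endpoint of at most four of the underlying edges, counted with multiplicity. Then $\tau=4\sum_{v\in F}v$ satisfies $\tau-\Pi(B)\subset C$, $\tau\le y_F$ and $h(\tau)\le L$. By \eqref{eq:mass}, the segment $[\tau,y_F]$ contains a point of height $L+N$, so $y$ has room for $B$. This applies to a path frame, to a path frame with one step appended, and to the concatenation of two path frames. By Lemma~\ref{lem:cells}(a) and (b), points attached at $y$ to path frames of $F$ exist, and they are all linked under $y$.

Now let $G\subset F$ be admissible faces, where $\dim G=k$ and $F$ has exactly one further vertex $w$. Take a path frame $B'$ of $G$, with last vertex $v$, and extend it by the step $[v,v+u]$ towards $w$. By \eqref{eq:mass}, there is a point $\xi$ of height $L+k$ on the segment from $3\sum_{v'\in G}v'$ to $y_G-v$. It satisfies $\xi-\Pi(B')-v\subset C$. Since $v+u\le v+w$, it also satisfies
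\[
\xi+(v+u)\le y_G+w\le y .
\]
By Lemma~\ref{lem:cells}(c), some point is attached to both path frames.

Any two admissible faces are joined by admissible faces differing in one vertex at a time, through the face spanned by their union. Hence all points attached at $y$ to path frames of admissible faces are linked under $y$. For a face $F$, a path frame $B$ of $F$ and $x\in X_F\cap A$, let $W$ be the set of $y\in Y$ for which $F$ is admissible and $x$ is attached to $B$. As in Lemma~\ref{lem:system}, these sets are polytopes, and the pairs $(W,x)$ form a rounding system.
\end{proof}

\begin{thm}\label{thm:linear}
Let $P$ be a $d$-dimensional lattice simplex or lattice zonotope. If $\ell(P)\ge p+4(d+1)$, then $P$ satisfies $N_p$ over every field.
\end{thm}

\begin{proof}
For simplices, combine Lemma~\ref{lem:simplex} with \eqref{eq:betti}. Every face $F$ of a zonotope has a centre of symmetry $g$, and $t_F=2g$ satisfies \eqref{eq:t} with $a=2$. Lemma~\ref{lem:system} then gives a rounding system of slack $4d$, and \eqref{eq:betti} applies again.
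\end{proof}

\section{Additional remarks and questions}\label{sec:remarks}

\begin{rem}
Any bound on $\ell(P)$ that implies $N_p$ must grow at least linearly in both $d$ and $p$, even for simplices. For $d\ge3$ there are lattice simplices whose $(d-2)$nd dilate is not normal \cite{EW}. Ottaviani and Paoletti \cite{OP} showed, in characteristic zero, that the $c$th dilate of a unimodular simplex fails $N_{3c-2}$ when $d\ge2$ and $c\ge3$. So the coefficient of $p$ in Theorem~\ref{thm:main} cannot be lowered below $1/3$, and for simplices of dimension at least two the bound of Theorem~\ref{thm:linear} is optimal up to an absolute factor.
\end{rem}

\begin{rem}
In Lemma~\ref{lem:homology}, the summand $i$ of $f(i)$ cannot be replaced by $\theta i$ with $\theta<1$. Take $P=[0,L]$. For integer $y$, the groups $H_i(y)$ are the graded pieces of the Koszul homology of a polynomial ring in two variables on its monomials of degree $L$. For $1\le i\le L-1$, this homology is nonzero in degree $(i+1)L+i-1$; this is the nonvanishing of $K_{i,1}(\mathbb P^1,\mathcal O(i-1);\mathcal O(L))$, see \cite{EEL}. A smaller coefficient of $p$ would therefore require an argument that does not treat all heights alike.
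\end{rem}

By \eqref{eq:betti}, rounding systems of slack $O(d)$ would give $c(d)=O(d)$ in Problem~\ref{prob}. We do not know whether they exist for all polytopes with long edges. The theorem of \cite{HSS} suggests a more precise question.

\begin{ques}
Let $d\ge2$ and $p\ge2$. Does every $d$-dimensional lattice polytope with $\ell(P)\ge d-1+p$ satisfy $N_p$?
\end{ques}

\end{document}
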